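\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\grad}{\operatorname{grad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\begin{document}

\title[Diffeomorphism symmetry in lattice gravity]{Multiplicative $\lambda$-brackets and the absence of exact diffeomorphism symmetry in lattice gravity}
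\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We apply multiplicative Poisson $\la$-brackets to the question whether general relativity can be put on a lattice without losing its gauge symmetry. For local discretizations in spacetime dimension at least four the answer is negative. The Hamiltonian and momentum constraints have no first class discretization on $\ZZ^d$, $d\geq3$, even with exponentially decaying couplings. A finite range discretization of the Einstein--Hilbert action, with nondegenerate auxiliary fields, loses gauge invariance no later than in its quartic term. On an arbitrary graph, analytic first class constraints of finite range do not let a wave enter a vacuum region.

\section{Introduction}
In the Hamiltonian form of general relativity \cite{Di58,ADM62} the variables are a metric $g_{ij}$ on $\RR^d$ and its momentum $\pi^{ij}$, and the dynamics is generated by $d+1$ constraints. Smearing them with pairs $\xi=(N,X)$, $\eta=(M,Y)$ of a lapse and a shift, one has
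\begin{equation}\label{e1.1}
\begin{aligned}
\{C[\xi],C[\eta]\}&=C[F^0(g;\xi,\eta)],\\
F^0(g;\xi,\eta)&=\big(X(M)-Y(N),\ [X,Y]+N\grad_gM-M\grad_gN\big).
\end{aligned}
\end{equation}
Thus the constraints are first class. This is why they are preserved for every lapse and shift, and why they generate gauge transformations.

On the lattice $\ZZ^d$, with shift operators $S^n$, a translation invariant Poisson bracket is encoded by its \emph{multiplicative $\la$-bracket}
\[
\{a_\la b\}=\sum_{n\in\ZZ^d}\la^n\{S^na,b\}.
\]
This language was introduced for $d=1$ by De Sole, Kac, Valeri and Wakimoto \cite{DSKVW}, following \cite{GK98}. The Jacobi identity becomes
\begin{equation}\label{e1.2}
\{a_\la\{b_\mu c\}\}-\{b_\mu\{a_\la c\}\}=\{\{a_\la b\}_{\la\mu}c\},
\end{equation}
with $\la\mu$ where a continuum bracket has $\la+\mu$. In \cite{DSKVW} it is treated as an identity between Laurent polynomials, and is found to be restrictive enough to classify the scalar brackets of order at most 5. The lattice analogue of \eqref{e1.1} is the following.

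\begin{definition}\label{d1.1}
Local functions $C^1,\dots,C^D$ of the lattice fields are \emph{first class constraints} if
\[
\{C^\alpha{}_\la C^\beta\}=\sum_\gamma F^{\alpha\beta}_\gamma(\la,S)\,C^\gamma
\]
for some local difference operators $F^{\alpha\beta}_\gamma$, whose coefficients may depend on the fields.
\end{definition}

It is an old problem whether \eqref{e1.1} is the continuum limit of such a system. Its Lagrangian form asks for a local discretization of the Einstein--Hilbert action in $D=d+1$ dimensions with $D$ gauge symmetries per site. See \cite{D09} for a survey.

Exact symmetry is known to be possible in three-dimensional gravity \cite{W90,BoD13}, in topological sectors of four-dimensional gravity \cite{BoD13}, and in the linearized theory \cite{RW81,DGP05}. It fails in the full four-dimensional models that have been examined: see \cite{FJ86,L98} for constraints, and \cite{BD09a,DH10} for the Regge action. This has led to the expectation that exact symmetry requires non-locality \cite{BD09b,BDH11}. Non-locality was proved in \cite{DKS14} for a triangulation independent measure in linearized Regge calculus.

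The closest general obstruction known to us is the theorem of Kato, Sakamoto and So \cite{KSS08} (see also \cite{B10}) that no local difference operator obeys the Leibniz rule. It does not decide the problem, since constraints may close with structure functions and without any Leibniz rule, as they do for $D=3$. We know of no earlier result that excludes all local discretizations.

Our results are as follows.
\begin{enumerate}
\item[(i)] For $d\geq3$ the constraints of general relativity have no local first class discretization, even if exponentially decaying couplings are allowed. The same holds for $d=2$ in the presence of a scalar field. For finite range couplings and $d\geq 2$, the momentum constraints alone cannot be first class (Theorem \ref{t3.2}).
\item[(ii)] For $D\geq4$ no finite range discretization of the Einstein--Hilbert action is gauge invariant. In Lorentzian signature exponentially decaying couplings are excluded too. Any number of nondegenerate auxiliary fields is allowed, and nothing is assumed about the gauge algebra (Theorem \ref{t4.1}).
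\item[(iii)] Without translation invariance or perturbation theory, analytic first class constraints of finite range cannot propagate a wave into a vacuum region (Theorem \ref{t5.1}).
\end{enumerate}

The idea of (i) and (ii) is to write \eqref{e1.2} for two constraints and a field, put $\la=e^k$, and expand around flat space. The Killing fields of flat space then act on lattice gravitons with exact Poincar\'e commutation relations. These relations force the generator of translations to have the eigenvalue $\log\la$, up to a constant, along an orbit of the Lorentz group. A local operator cannot do this. The argument uses a propagating mode, which is why three-dimensional gravity escapes it.

That Killing parameters must act by a representation is a standard consistency condition in continuum gauge theory \cite{BBD85,BB02}. The incompatibility of $\log\la$ with locality is the mechanism of \cite{KSS08}. The new step, Theorem \ref{t2.3}, leads from the first to the second.

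We make no claim about Euclidean actions of infinite range, such as those produced by coarse graining \cite{BDH11}, about sums over triangulations, or about quantum constraints.

\section{Local operators and waves on a lattice}
A \emph{local operator} is a multilinear map on vector-valued lattice functions of the form
\begin{equation}\label{e2.1}
\begin{gathered}
A(v_1,\dots,v_r)(n)=\sum_{m_1,\dots,m_r\in\ZZ^d}A_{m_1\dots m_r}\big(v_1(n+m_1),\dots,v_r(n+m_r)\big),\\
\|A_{m_1\dots m_r}\|\leq c\,e^{-\gamma(|m_1|+\dots+|m_r|)},\qquad\gamma>0 .
\end{gathered}
\end{equation}
It has \emph{finite range} if the sum is finite. Both classes are closed under composition and transposition. The \emph{symbol}
\[
A(k_1,\dots,k_r)=\sum A_{m_1\dots m_r}e^{k_1\cdot m_1+\dots+k_r\cdot m_r}
\]
is holomorphic and bounded for $|\operatorname{Re}k_i|<\gamma/2$. For finite range it is a Laurent polynomial in the $\la_i=e^{k_i}$.

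A formal power series in the fields is called local (resp.\ of finite range) if each of its Taylor coefficients is. The range may grow with the order. We write $O(j)$ for a symbol that vanishes to order $j$ at the origin.

For a complex vector space $V$ and small $k\in\CC^d$, let $\Pc_k(V)$ be the space of functions $q(n)e^{k\cdot n}$ with $q$ a $V$-valued polynomial. Local operators act on such functions and add their exponents. An identity between local operators that holds on finitely supported arguments therefore holds on these functions too.

The derivatives $\ptl_j=\ptl/\ptl n_j$ act on $\Pc_k(V)$, and the $\ptl_j-k_j$ are locally nilpotent. Hence $A(\ptl)$ is defined on $\Pc_k(V)$ for every matrix function $A$ holomorphic near $k$. A linear local operator acts in this way through its symbol. By \eqref{e2.1}, the $\ptl_j$ obey the Leibniz rule with respect to every local operator.

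Let $\bar g$ be a real nondegenerate symmetric form on $\RR^D$, $D\geq2$, and let $\ZZ^d\subset\RR^d\subset\RR^D$, where $d=D$ or $d=D-1$. Let $\fp$ be the Lie algebra of complex Killing fields of $\bar g$. It is spanned by the constant fields $a\in\CC^D$ and the fields $J_\omega(x)=\omega x$, $\omega\in\mathfrak{so}(\bar g)$, and $[a,J_\omega]=\omega a$. By restriction we regard elements of $\fp$ as affine functions $\ZZ^d\to\CC^D$.

Let $V$ and $W$ be finite-dimensional. We consider three local operators:
\begin{itemize}
\item $E$, from $V$-valued to $W$-valued functions (the linearized equations);
\item $R$, from $\CC^D$-valued to $V$-valued functions (the linearized gauge transformations), with $ER=0$;
\item a bilinear operator $(\xi,u)\mapsto T(\xi)u$, with $\xi$ valued in $\CC^D$ and $u$, $T(\xi)u$ valued in $V$.
\end{itemize}
The symbol of $T$ is written $T(l,k)$, where $l$ is the exponent of $\xi$. For constant $a$, the operator $T(a)$ has the symbol $P_a(k)=T(0,k)a\in\operatorname{End}V$. Put
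\[
\Hc(k)=\{u\in\Pc_k(V)\mid Eu=0\}\,/\,R\,\Pc_k(\CC^D).
\]

\begin{definition}\label{d2.1}
The triple $(E,R,T)$ is \emph{Poincar\'e covariant at $k$} if, for all $\xi\in\fp$ and $a\in\CC^D$,
\begin{enumerate}
\item[P1] $T(\xi)$ preserves $\Ker E$ and $\im R$ in $\Pc_k(V)$, so that it induces an operator $\rho(\xi)$ on $\Hc(k)$;
\item[P2] $[\rho(a),\rho(\xi)]=\rho([a,\xi])$.
\end{enumerate}
A \emph{wave} with wave vector $k$ and momentum $p\in(\CC^D)^*$ is a non-zero $w\in\Hc(k)$ such that $\ptl_jw=k_jw$ and $\rho(a)w=p(a)w$ for all $j$ and $a$.
\end{definition}

\begin{lemma}\label{l2.2}
Suppose that $(E,R,T)$ is Poincar\'e covariant at $k$, that $R(k)$ is injective, and that $\dim\Ker E(k)>D$. Then there is a wave with wave vector $k$ whose momentum $p$ has the following property: each $p(a)$ is an eigenvalue of $P_a(k)$ on $\Ker E(k)$.
\end{lemma}
\begin{proof}
Since $R(k)$ is injective, $R$ preserves the degree of the polynomial factor on $\Pc_k(\CC^D)$. Hence the plane waves give a non-zero subspace $\Ker E(k)/\im R(k)$ of $\Hc(k)$. The operators $\rho(a)$ preserve it, and they commute by P2. Take a common eigenvector.
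\end{proof}

\begin{theorem}\label{t2.3}
Suppose that $T$ has finite range, or that $\bar g$ is Lorentzian. Then there is $\ep_0>0$ with the following property. If $(E,R,T)$ is Poincar\'e covariant at $k$ and has a wave with wave vector $k$ and momentum $p$, where $|k|,|p|<\ep_0$, then $p=0$.
\end{theorem}
\begin{proof}
Fix a basis of $\CC^D$ consisting of null vectors. For each vector $a$ of this basis fix a null vector $b$ with $\bar g(a,b)=1$. If $\bar g$ is Lorentzian, take all these vectors real. Suppose that $p\neq0$, and choose $a$ in the basis with $p(a)\neq0$. Let
\[
\omega x=\bar g(b,x)\,a-\bar g(a,x)\,b,\qquad J=J_\omega .
\]
By P2 and the Leibniz rule for $\ptl_j$, we have on $\Hc(k)$
\begin{equation}\label{e2.2}
[\rho(x),\rho(J)]=\rho(\omega x)\quad(x\in\CC^D),\qquad[\ptl_j,\rho(J)]=\rho(\omega e_j).
\end{equation}

Let $\mathcal A$ be the algebra of functions $\varphi(k',p')$ that are polynomial in $p'\in(\CC^D)^*$, with coefficients holomorphic near $k'=k$. The operators $\ptl_j$ and $\rho(x)$ all commute with one another. So $\mathcal A$ acts on $\Hc(k)$, with $k'_j$ acting as $\ptl_j$ and $p'(x)$ as $\rho(x)$. By \eqref{e2.2}, the commutator of $\varphi$ with $\rho(J)$ is the action of $\theta\varphi$, where $\theta$ is the vector field
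\[
\theta\big(p'(x)\big)=p'(\omega x),\qquad\theta(k'_j)=p'(\omega e_j).
\]
Therefore the annihilator of $\Hc(k)$ in $\mathcal A$ is stable under $\theta$. By the Cayley--Hamilton theorem it contains
\[
\chi(k',p')=\det\big(p'(a)-P_a(k')\big).
\]
Applying $\theta^j\chi$ to the wave gives $(\theta^j\chi)(k,p)=0$ for all $j\geq0$. Hence $\chi$ vanishes on the integral curve of $\theta$ through $(k,p)$.

Along this curve $p'=p\circ e^{t\omega}$, and $k'-p'|_{\CC^d}$ is constant. With $s=e^t$ we get $p'(a)=s\,p(a)$ and
\begin{equation}\label{e2.3}
k'=k(s):=k+(s-1)\,p(a)\,b^\flat+(s^{-1}-1)\,p(b)\,a^\flat ,
\end{equation}
where $x^\flat$ is the restriction of $\bar g(x,\cdot)$ to $\CC^d$. Thus, for $s$ near $1$,
\begin{equation}\label{e2.4}
\det\big(s\,p(a)-P_a(k(s))\big)=0 .
\end{equation}

First let $T$ have finite range, and put $\ell=\dim V$. The left side of \eqref{e2.4} has the form
\[
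p(a)^\ell s^\ell+\sum_{j<\ell}s^j\varphi_j(s),
\]
where each $\varphi_j$ is a finite linear combination of functions $\exp(c_1s+c_2/s)$. For distinct pairs $(c_1,c_2)$ these functions are linearly independent over $\CC(s)$, since differentiating a shortest relation would make the quotient of two of them rational. The terms with $(c_1,c_2)=(0,0)$ form a polynomial of degree exactly $\ell$. This contradicts \eqref{e2.4}.

Now let $\bar g$ be Lorentzian, so that $a^\flat$ and $b^\flat$ are real. Move $s$ along the unit circle until $s\,p(a)$ is purely imaginary, and then radially to infinity. By \eqref{e2.3}, on this path $|\operatorname{Re}k(s)|$ is at most a fixed multiple of $|k|+|p|$. If $\ep_0$ is small, $P_a(k(s))$ is therefore holomorphic and bounded along the path, and \eqref{e2.4} persists by analytic continuation. But then $s\,p(a)$ is an unbounded eigenvalue of a bounded matrix, a contradiction.
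\end{proof}

\section{First class constraints on a lattice}
Let $u_n\in V$, $n\in\ZZ^d$, be lattice fields, normalized so that $u=0$ is the flat background. Let them carry an arbitrary local multiplicative Poisson $\la$-bracket, not necessarily the canonical one. Let $C=Eu+O(u^2)$ be a local series with $D$ components, and put $C[\xi]=\sum_n\xi_n\cdot C_n$ for finitely supported $\xi$. Definition \ref{d1.1} says that
\begin{equation}\label{e3.1}
\{C[\xi],C[\eta]\}=C[F(u;\xi,\eta)],\qquad F=f(\xi,\eta)+f_1(u;\xi,\eta)+O(u^2),
\end{equation}
for a local series $F$, bilinear in $\xi,\eta$. The gauge transformations are the derivations $\delta_\xi=\{\,\cdot\,,C[\xi]\}$. We write
\begin{equation}\label{e3.2}
\delta_\xi u=R\xi+T(\xi)u+U(\xi)(u,u)+O(u^3).
\end{equation}

For any transformations of the form \eqref{e3.2}, expand
\[
Y(\xi,\eta):=\delta_\eta\delta_\xi u-\delta_\xi\delta_\eta u=Y_0+Y_1u+O(u^2).
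\]
Then
\begin{equation}\label{e3.3}
Y_0=T(\xi)R\eta-T(\eta)R\xi,\qquad Y_1=[T(\xi),T(\eta)]\ \text{ if }R\xi=R\eta=0,
\end{equation}
because $U$ enters $Y_1$ only with $R\xi$ or $R\eta$ as an argument.

\begin{proposition}\label{p3.1}
Let $C$ be first class. Suppose that $R\xi=0$ and $f(a,\xi)=[a,\xi]$ for all $\xi\in\fp$ and $a\in\CC^D$. Then $ER=0$, and $(E,R,T)$ is Poincar\'e covariant at every small $k$.
\end{proposition}
\begin{proof}
Transposing \eqref{e3.1} in $\xi$ gives $\delta_\eta C=F^\dagger(u;\eta)\,C$ for a local series $F^\dagger$. At order $0$ in $u$ this is $ER=0$. At order $1$, if $R\eta=0$, it is $ET(\eta)u=F^\dagger(0;\eta)Eu$. So $T(\eta)$ preserves $\Ker E$ for $\eta\in\fp$.

The Jacobi identity \eqref{e1.2} for two constraints and a field gives
\[
Y(\xi,\eta)=\{u,C[F]\}=\sum_nF_n\cdot\{u,C_n\}+\sum_n\{u,F_n\}\cdot C_n .
\]
At order $0$ we get
\begin{equation}\label{e3.4}
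T(\xi)R\eta-T(\eta)R\xi=Rf(\xi,\eta).
\end{equation}
Taking $\xi\in\fp$ and $\eta\in\Pc_k(\CC^D)$, we see that $T(\xi)$ preserves $\im R$. This proves P1. At order $1$, for $u\in\Pc_k(V)$ with $Eu=0$, we get
\[
[T(a),T(\xi)]u=T(f(a,\xi))u+Rf_1(u;a,\xi),
\]
which is P2.
\end{proof}

Now consider general relativity in $d\geq2$ space dimensions, with $r\geq0$ minimally coupled massless scalar fields. The components of $u$ are the deviation of $g_{ij}$ from a constant metric, the scalar fields, and their momenta. Thus $\dim V=d(d+1)+2r$. Let $R^0$, $T^0$, $f^0$ denote the continuum versions of $R$, $T$, $f$, and let $\Delta_\ep$ multiply the momenta by $\ep$.

At lattice spacing $\ep$, smooth data are represented in lattice units by $u_n=\Delta_\ep u(\ep n)$ and $\xi_n=\xi(\ep n)$. We call $C$ a \emph{discretization} of the constraints if $\ep^{-1}\Delta_\ep^{-1}\delta_\xi u$ tends to the continuum transformation as $\ep\to0$. We require this only at orders $0$ and $1$ in $u$, where it reads
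\begin{equation}\label{e3.5}
\ep^{-1}\Delta_\ep^{-1}R(\ep k)\to R^0(k),\qquad
\ep^{-1}\Delta_\ep^{-1}T(\ep l,\ep k)\Delta_\ep\to T^0(l,k).
\end{equation}
For the canonical bracket, this holds for any consistent finite difference approximation of the constraints.

\begin{theorem}\label{t3.2}
\begin{enumerate}
\item[(a)] Let $d\geq3$, or let $d=2$ and $r\geq1$. No local discretization of the Hamiltonian and momentum constraints is first class.
\item[(b)] Let $d\geq2$, and let the bracket have finite range. No finite range discretization of the $d$ momentum constraints is first class by itself.
\end{enumerate}
\end{theorem}
\begin{proof}
In (a) take $D=d+1$ and let $\bar g$ be the flat Lorentzian metric of the background. In (b) take $D=d$, let $\bar g$ be the spatial metric, and set all lapses to zero. In both cases Theorem \ref{t2.3} is available. Suppose that $C$ is first class.

The vector $R^0(k)(N,X)$ has metric component $k_iX_j+k_jX_i$. Its $\pi$-component is a non-zero multiple of $N(k^ik^j-\bar g^{ij}k^2)$, and its matter components vanish. Since $d\geq2$, the map $R^0(k)$ is injective for every complex $k\neq0$. By \eqref{e3.5}, $R=R^0+O(2)$. An operator with symbol $O(2)$ kills affine functions, so $R\xi=0$ for $\xi\in\fp$.

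Identity \eqref{e3.4} holds both on the lattice and in the continuum. Rescale the lattice identity and use \eqref{e3.5} and the injectivity of $R^0(l+m)$. This gives $\ep^{-1}f(\ep l,\ep m)\to f^0(l,m)$ for $l+m\neq0$, that is, $f=f^0+O(2)$. A bilinear operator with symbol $O(2)$ vanishes on a pair consisting of a constant and an affine function. Hence, by \eqref{e1.1},
\[
f(a,\xi)=f^0(a,\xi)=[a,\xi]\qquad(a\in\CC^D,\ \xi\in\fp).
\]
By Proposition \ref{p3.1}, the triple $(E,R,T)$ is Poincar\'e covariant at all small $k$.

Fix $\kappa$ with $\kappa_1\neq0$, and let $k=\ep\kappa$. For small $\ep$ the map $R(k)$ is injective. Moreover,
\[
\dim\Ker E(k)-D\geq d(d+1)+2r-2D .
\]
The right side is $(d+1)(d-2)+2r$ in case (a) and $d(d-1)+2r$ in case (b), so it is positive. Lemma \ref{l2.2} gives a wave, with some momentum $p$.

By \eqref{e3.5}, the matrices $\ep^{-1}P_a(\ep\kappa)$ are conjugate to matrices that converge to $T^0(0,\kappa)a$. For the constant shift $a=e_1$ the limit is the scalar $\kappa_1$. Hence $p=O(\ep)$ and $p(e_1)=\ep(\kappa_1+o(1))\neq0$. This contradicts Theorem \ref{t2.3}.
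\end{proof}

\begin{remark}
Proposition \ref{p3.1} and Theorem \ref{t2.3} place no restriction on the number or nature of the fields in a cell. They therefore apply also to simplicial and finite element models on periodic meshes. If such a model is first class, its background is fixed by $\fp$, and $f=f^0+O(2)$, then it has no waves of small non-zero momentum at small $k$.
\end{remark}

\section{Gauge symmetries of lattice actions}
In this section $d=D$, and $\bar g$ has any signature. Let $V=V_0\oplus V_1$, where $V_0$ is the space of symmetric tensors $h=g-\bar g$ and $V_1$ is a space of auxiliary fields. Let $\pr:V\to V_0$ be the projection.

Let $\Sc=\Sc_2+\Sc_3+\cdots$ be the sum over $\ZZ^D$ of the translates of a local density, with $\Sc_j$ of degree $j$ in $u$. Let $\mathcal E(u)=Eu+O(u^2)$ be its variational derivative. Then $E(k):V\to V^*$ satisfies $E(-k)^t=E(k)$.

We assume that the auxiliary fields are \emph{nondegenerate}, that is, the $V_1\times V_1$ block of $E(0)$ is invertible. For small $k$ there is then a unique map $\iota(k):V_0\to V$ such that $\pr\iota(k)=1$ and $E(k)\iota(k)$ takes values in $V_0^*$. Put
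\[
\bar E=E\iota,\qquad\bar\Sc_3=\Sc_3\circ\iota .
\]
These are the terms obtained by eliminating the auxiliary fields. We call $\Sc$ a \emph{discretization} of the Einstein--Hilbert action if, on the level of symbols,
\begin{equation}\label{e4.1}
\bar E=E^0+O(3),\qquad\bar\Sc_3=\Sc_3^0+O(3).
\end{equation}
Here $E^0$ and $\Sc_3^0$ are the Hessian and the cubic term of the Einstein--Hilbert action at $\bar g$. Both are homogeneous of degree $2$ in the wave vectors.

The continuum gauge transformations are given by $R^0\xi=\Lc_\xi\bar g$ and $T^0(\xi)h=\Lc_\xi h$. The map $R^0(k)$ is injective for every complex $k\neq0$, and $\Ker E^0(k)=\im R^0(k)$ if $k^2\neq0$.

\begin{theorem}\label{t4.1}
Let $D\geq4$, and let $\Sc$ be a local discretization of the Einstein--Hilbert action. Let $\delta_\xi$ be local transformations of the form \eqref{e3.2} with $\pr R=R^0+O(2)$. Suppose that $\delta_\xi$ has finite range, or that $\bar g$ is Lorentzian. Then it is impossible that
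\begin{equation}\label{e4.2}
\delta_\xi\Sc=O(u^4)\quad\text{for all finitely supported }\xi .
\end{equation}
\end{theorem}
\begin{proof}
Assume \eqref{e4.2}. Its linear term gives $ER=0$. Hence $R=\iota\bar R$, where $\bar R=\pr R$. In particular $R\xi=0$ for $\xi\in\fp$.

The properties of $E^0$ and $R^0$ imply, by scaling, that $R(k)$ is injective for all small $k\neq0$. They also imply that $\Ker E(k)=\im R(k)$ for small $k$ outside a proper analytic subset. We call such $k$ generic. The following lemma uses only these two facts, so it holds for $(E^0,R^0)$ as well.

\begin{lemma}\label{l4.2}
\begin{enumerate}
\item[(a)] If $y(k,z)$ is holomorphic near the origin and $E(k)y=0$, then $y=R(k)\zeta$ with $\zeta(k,z)$ holomorphic near the origin.
\item[(b)] Let $k\neq0$ be small. Let $w_{l,m}\in\Pc_{k+l+m}(V)$ be solutions of $Ew=0$, of bounded polynomial degree, that depend holomorphically on $(l,m)$ near $0$. Then $w_{l,m}=R\zeta_{l,m}$ for a holomorphic family $\zeta_{l,m}\in\Pc_{k+l+m}(\CC^D)$ of bounded degree.
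\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $y\in\im R(k)$ for generic $k$, hence for all $k\neq0$ by continuity. This defines a holomorphic $\zeta$ outside the set $k=0$. That set has codimension $D\geq2$, so $\zeta$ extends across it.

(b) Let $L$ be a holomorphic left inverse of $R$ near $k$, and put $\zeta_{l,m}=L(\ptl)w_{l,m}$. Near a generic point, $E$ has constant rank and $1-RL$ vanishes on its kernel. So $1-RL=ME$ there, with $M$ holomorphic. Thus $w_{l,m}=R\zeta_{l,m}$ when $k+l+m$ is generic, and for all $(l,m)$ by continuity.
\end{proof}

We first determine the continuum limit of $T$, using the next lemma.

\begin{lemma}\label{l4.3}
Let $B(\xi)h$ be a $V_0$-valued bilinear differential operator whose symbol $B(l,k)$ is homogeneous of degree $0$ or $1$. Suppose that $\int\langle E^0h,B(\xi)h\rangle=0$ for all compactly supported $\xi$ and $h$. In degree $0$ we have $B=0$. In degree $1$ we have $B(\xi)h=R^0A(\xi,h)$ for a constant bilinear map $A$.
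\end{lemma}
\begin{proof}
Varying $h$ shows that $B(\xi)$ preserves $\Ker E^0$. Thus
\begin{equation}\label{e4.3}
E^0(k)h=0\quad\text{implies}\quad E^0(k+l)\,B(l,k)(\xi)h=0 .
\end{equation}
For $k=0$ every $h$ is allowed, and Lemma \ref{l4.2}(a) gives $B(l,0)(\xi)h=R^0(l)A(\xi,h)$. By homogeneity, $A=0$ in degree $0$, which settles that case, and $A$ is constant in degree $1$.

In degree $1$, subtract $R^0A$ from $B$. Then $B=B(k)$ is independent of $l$. By \eqref{e4.3}, $B(k)(\xi)R^0(k)\zeta$ lies in $\im R^0(\kappa)$ for all non-null $\kappa$. It is therefore zero, since a non-zero quadratic form has at most two linear factors.

Write $B(k)(\xi)h=B^{\alpha\beta\gamma}k_\alpha h_{\beta\gamma}$. The tensor $B^{\alpha\beta\gamma}$ is symmetric in $\beta,\gamma$, and we have just shown that it is skew in $\alpha,\beta$. Hence it vanishes.
\end{proof}

Put $\bar T(\xi)=\pr T(\xi)\,\iota$. On $u=\iota h$, the quadratic term of \eqref{e4.2} reads
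\[
\sum_n\langle\bar Eh,\bar T(\xi)h\rangle_n+3\,\bar\Sc_3(h,h,\bar R\xi)=0 .
\]
We regard this as an identity between symbols and expand it in the wave vectors. By \eqref{e4.1} and Lemma \ref{l4.3}, its terms of degree $2$ show that $\bar T(0,0)=0$. Subtracting the corresponding continuum identity from its terms of degree $3$, we get
\[
\bar T=T^0+R^0A+O(2).
\]
Replace $\delta_\xi$ by the transformation with the field-dependent parameter $\xi-A(\xi,\pr u)$. This changes neither $R$ nor \eqref{e4.2}, and it preserves finite range. So we may assume that
\begin{equation}\label{e4.4}
\bar T=T^0+O(2).
\end{equation}

Next, we prove Poincar\'e covariance at every small $k\neq0$. Let $Z=Z_0+Z_1u+\cdots$ be one of the vector fields $\delta_\xi u$ or $Y(\xi,\eta)$. By \eqref{e4.2}, the derivative of $\Sc$ along $Z$ is $O(u^3)$. Taking the variational derivative, we obtain
\begin{equation}\label{e4.5}
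\mathcal E'(u)Z+Z'(u)^t\,\mathcal E(u)=O(u^2).
\end{equation}
This is an identity between local operators, and it is linear in $Z$. So it holds for exponential polynomial parameters with small exponents, and for linear combinations of such fields $Z$. At order $0$ it says that $EZ_0=0$. At order $1$ it says that $Z_1$ preserves $\Ker E$ whenever $Z_0=0$. In particular, $T(\xi)$ preserves $\Ker E$ for $\xi\in\fp$.

Apply $EZ_0=0$ to $Z=Y(\xi,\eta)$, for plane waves $\xi,\eta$ with exponents $l,m$. By \eqref{e3.3} and Lemma \ref{l4.2}(a), there is a symbol $f(l,m)$, holomorphic near $0$, for which \eqref{e3.4} holds. Differentiating in $l$ and $m$ extends $f$ and \eqref{e3.4} to exponential polynomials. Hence $T(\xi)$ preserves $\im R$ for $\xi\in\fp$, which completes P1.

Apply $\pr$ to \eqref{e3.4} and use \eqref{e4.4}. As in the proof of Theorem \ref{t3.2}, we find that $f$ is the Lie bracket of vector fields up to $O(2)$. Therefore $f(a,\xi)=[a,\xi]$ for $a\in\CC^D$ and $\xi\in\fp$.

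For plane waves $\xi,\eta$ as above, now take $Z=Y(\xi,\eta)-\delta_{f(\xi,\eta)}u$, so that $Z_0=0$. If $u\in\Pc_k(V)$ and $Eu=0$, then $Z_1u$ is a holomorphic family of solutions in $\Pc_{k+l+m}(V)$. By Lemma \ref{l4.2}(b), its value and its derivatives at $l=m=0$ lie in $R\,\Pc_k(\CC^D)$. Affine parameters are linear combinations of values and first derivatives of plane waves at exponent $0$. So, by \eqref{e3.3},
\[
[T(a),T(\xi)]u-T([a,\xi])u\in R\,\Pc_k(\CC^D)\qquad(a\in\CC^D,\ \xi\in\fp).
\]
This is P2.

Finally, we produce a wave. Fix a complex null covector $\kappa_0\neq0$ and a complement $V'$ of $\im R^0(\kappa_0)$ in $V_0$. For $\kappa$ near $\kappa_0$ and small $\ep\neq0$, the space $V'$ is also a complement of $\im\bar R(\ep\kappa)$ and of $\im\bar R(-\ep\kappa)$. Let $\Phi(\ep,\kappa)$ be the determinant of the bilinear form $\ep^{-2}\bar E(\ep\kappa)$ on $V'$. It extends holomorphically to $\ep=0$, and $\Phi(0,\kappa)\neq0$ if $\kappa^2\neq0$.

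Since $D\geq4$, there is a null covector $v$ orthogonal to $\kappa_0$ and not proportional to it. The transverse traceless tensor $v\otimes v$ lies in $\Ker E^0(\kappa_0)$ but not in $\im R^0(\kappa_0)$. Hence $\Phi(0,\kappa_0)=0$. Hurwitz's theorem, applied on a line through $\kappa_0$ that is not contained in the null cone, gives $\kappa_\ep\to\kappa_0$ with $\Phi(\ep,\kappa_\ep)=0$.

Put $k=\ep\kappa_\ep$. The image of $\bar E(k)$ annihilates $\im\bar R(-k)$. So a null vector of the form on $V'$ lies in $\Ker\bar E(k)$, and $\dim\Ker E(k)>D$. Lemma \ref{l2.2} gives a wave, with some momentum $p$.

Under $\pr$, the action of $P_a(k)$ on $\Ker E(k)$ becomes the action of $\bar T(0,k)a$ on $\Ker\bar E(k)$. By \eqref{e4.4}, $\bar T(0,k)a=k(a)+O(|k|^2)$. Hence $p=k+O(|k|^2)$, which is small and non-zero. This contradicts Theorem \ref{t2.3}.
\end{proof}

\begin{remark}
Condition \eqref{e4.2} involves only $\Sc_2$, $\Sc_3$ and $\Sc_4$, so no choice of higher terms can restore the symmetry. The assumption $D\geq4$ is needed to produce the wave, and it cannot be removed, because the three-dimensional Regge action is exactly invariant under vertex displacements.

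The unmodified Regge action on the four-dimensional hypercubic lattice has an additional null mode \cite{RW81}, so its auxiliary fields are degenerate and Theorem \ref{t4.1} does not apply to it. For the breaking of the symmetry by the Regge action see \cite{BD09a,DH10}.
\end{remark}

\section{First class constraints on an arbitrary graph}
We now drop translation invariance and the expansion around flat space. Let $I$ be a finite set, and let $\Omega\subset\RR^I$ be an open set with a real analytic Poisson bracket. Let $C_j$ be finitely many analytic functions on $\Omega$ such that
\[
\{C_i,C_j\}=\sum_lF_{ij}^lC_l
\]
with analytic $F_{ij}^l$. No locality of the $F_{ij}^l$ is required. Put $X_j=\{\,\cdot\,,C_j\}$. A \emph{trajectory} is a solution of $\dot u=\sum_jN_j(t)X_j(u)$ with piecewise continuous multipliers $N_j$.

For an analytic function $q$, let $\mathcal J(q)$ be the set of $j$ with $X_jq\not\equiv0$. Let $I(q)\subset I$ be a set of coordinates whose values determine $q$ and all the coefficients of the $X_j$, $j\in\mathcal J(q)$. If the variables are attached to the cells of a triangulation, and the bracket, the constraints and $q$ have bounded range, then $I(q)$ can be taken in a bounded neighborhood of the location of $q$.

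\begin{theorem}\label{t5.1}
Suppose that $q$ vanishes on every trajectory starting at a point $v\in\Omega$. Let $u\in\Omega$ satisfy the constraints and agree with $v$ on $I(q)$. Then $q$ vanishes on every trajectory starting at $u$.
\end{theorem}
\begin{proof}
Call $X_{j_1}\cdots X_{j_m}q$ a word of length $m$. Differentiating $q$ along trajectories with piecewise constant multipliers shows that all words vanish at $v$. A word whose indices all lie in $\mathcal J(q)$ depends only on the coordinates in $I(q)$, so it vanishes at $u$.

We reorder the other words as in the proof of the Poincar\'e--Birkhoff--Witt theorem. The ideal $(C)$ generated by the constraints is stable under the $X_j$. By the Jacobi identity,
\[
[X_j,X_i]\varphi\equiv\sum_lF_{ij}^lX_l\varphi\pmod{(C)}
\]
for every analytic $\varphi$. So exchanging two adjacent letters changes a word by an element of the ideal generated by the constraints and by shorter words. A word containing an index outside $\mathcal J(q)$ becomes zero when that letter is moved next to $q$. By induction on the length, all words vanish at $u$.

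It remains to show that the common zero set $Z$ of the words and the constraints is invariant; this is a classical argument, cf.\ \cite{N66}. The ring of analytic germs at a point of $Z$ is Noetherian. Hence there are finitely many words and constraints $g_\alpha$, including $q$ and all the $C_j$, such that
\[
X_jg_\alpha=\sum_\beta c_{j\alpha}^\beta\,g_\beta
\]
with analytic coefficients on a neighborhood of that point. On this neighborhood $Z$ is the zero set of the $g_\alpha$. Along a trajectory the $g_\alpha$ satisfy a homogeneous linear differential equation. So the set of times at which the trajectory lies in $Z$ is both open and closed.
\end{proof}

\begin{examples}
(a) Let $q$ be a local measure of spacetime curvature, such as a deficit angle. Suppose that $q$ vanishes on all trajectories through a flat state $v$. If the initial data agree with $v$ on $I(q)$, then no gravitational wave ever reaches $q$, whatever the data elsewhere and whatever the lapse and shift.

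(b) Let the model contain a scalar field with canonical brackets, commuting with the other variables. Suppose that the constraints have no terms linear in this field and its momentum, and that $\Omega$ is stable under setting both to zero. Let $q$ be the value of the field at a vertex, and let $v$ be obtained from $u$ by setting the field and its momentum to zero. If they vanish initially on $I(q)$, then $q$ remains zero for all time.

In the continuum, waves do enter such regions. So a model as in (a) or (b) cannot approximate that evolution unless its range stays comparable with the distance travelled by the wave.
\end{examples}

\end{document}
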